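\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\textnormal{\o}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of optimal root recovery for uniform attachment trees and $d$-regular growing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu proved that, with probability at least $1-\eps$, the root of a uniform attachment tree is among the $\exp(O(\sqrt{\log(1/\eps)}))$ nodes that rank best for rumor centrality. We give a short, elementary proof with explicit constants. One induction shows that the $p$'th moment of the rank of the root is at most $e^{4p(p+1)}$, whatever the size of the tree, and Markov's inequality does the rest. The same induction applies to $d$-regular growing trees, uniformly in $d$, once leaves are excluded from the output.
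\end{abstract}

\section{Introduction}\label{sec:intro}

Start from a single node $\oo$, the \emph{root}, and add nodes one at a time, joining each newcomer to a uniformly random earlier node, independently of the past. This is the \emph{uniform attachment} model. We denote the tree with $n$ nodes by $T_n$ and write $T_n\sim\UA(n)$.

In the \emph{root finding} problem, one is shown $T_n$ without its labels and must name $K$ nodes that include $\oo$ with probability at least $1-\eps$. Bubeck, Devroye and Lugosi \cite{BDL} showed that $K$ need not depend on $n$, and placed the least possible $K$ between $\exp(c\sqrt{\log(1/\eps)})$ and $\exp(C\log(1/\eps)/\log\log(1/\eps))$. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT} closed this gap by proving an upper bound of the same form as the lower bound. The purpose of this note is to give a short proof of their theorem.

The algorithm is the one studied in both papers. For a finite tree $T$, let $(T,u)_{v\downarrow}$ consist of $v$ and its descendants when $T$ is rooted at $u$, and put
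\[
\vp_T(u)=\prod_{v\in T\setminus\{u\}}|(T,u)_{v\downarrow}|.
\]
Up to normalization, $1/\vp_T$ is the \emph{rumor centrality} of Shah and Zaman \cite{SZ}. For real $K\ge1$, let $\cA_K(T)$ be a set of $\lfloor K\rfloor$ nodes on which $\vp_T$ is smallest. Ties may be broken in any way, and all nodes are returned if there are too few. The following is \cite[Theorem 1.1]{AFKLT}, with explicit constants.

\begin{theorem}\label{thm:ua}
Let $\eps\in(0,1)$ and $K=\exp\big(12+4\sqrt{\log(1/\eps)}\big)$. For every $n\ge1$, the tree $T_n\sim\UA(n)$ satisfies $\prob(\oo\notin\cA_K(T_n))\le\eps$.
\end{theorem}

The method also covers the second model of \cite{AFKLT}. Fix $d\ge3$, let $T_1$ be a star with centre $\oo$ and $d$ leaves, and obtain $T_{n+1}$ from $T_n$ by giving $d-1$ children to a uniformly random leaf. We write $T_n\sim\UA_d(n)$. Here the root is never a leaf, so it is natural to use the algorithm $\cA_K^\circ$, defined like $\cA_K$ but choosing among non-leaf nodes only.

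\begin{theorem}\label{thm:reg}
Let $\eps\in(0,1)$ and $K=\exp\big(84+11\sqrt{\log(1/\eps)}\big)$. For every $d\ge3$ and $n\ge1$, the tree $T_n\sim\UA_d(n)$ satisfies
\begin{enumerate}
\item[(i)] $\prob(\oo\notin\cA^\circ_K(T_n))\le\eps$;
\item[(ii)] $\prob(\oo\notin\cA_{(d+1)K}(T_n))\le\eps$;
\item[(iii)] $\prob(\oo\notin\cA_K(T_n))\le\eps+e^{56}n^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:leaves}
Theorem 1.2 of \cite{AFKLT} states a bound of the form (i) for $\cA_K$ itself, for all $n$ and with constants independent of $d$. Read literally, that statement fails when $n$ is of order $\log d$, because about $d$ leaves may then outrank the root; see Section~\ref{sec:dependence}. Discarding the leaves, as in (i), repairs it. Part (iii) recovers it in the limit $n\to\infty$, and part (ii) gives the version for fixed $d$ in \cite[Theorem 1.4]{AFKLT}.
\end{remark}

Root finding on regular trees goes back to \cite{SZ}, and confidence sets for that model were first studied by Khim and Loh \cite{KL}. Crane and Xu \cite{CX} proved that ranking by rumor centrality is optimal for uniform attachment, a fact that we will not need. Other rules have since been analysed, including leaf stripping \cite{leaf}, several classical centrality measures \cite{CDL}, and an iterated Jordan centrality \cite{BBJ}. For preferential attachment trees, see \cite{Eve}. The only earlier proof of Theorem~\ref{thm:ua} known to us is that of \cite{AFKLT}.

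\subsection{A sketch of the proof}

The algorithm $\cA_K$ succeeds whenever $K$ is at least the \emph{rank of the root},
\[
R=\big|\{v\in T_n:\vp_{T_n}(v)\le\vp_{T_n}(\oo)\}\big|.
\]
We bound the $p$'th moment of $R$ in three steps.
\begin{enumerate}
\item[(I)] We replace $R$ by the larger quantity $S=\sum_v(\vp_{T_n}(\oo)/\vp_{T_n}(v))^{1/(2p)}$. Each summand is a product, along the path from $\oo$ to $v$, of a function $f$ of the subtree sizes.
\item[(II)] Cutting one branch off the root gives a recursive inequality for the moments of such a sum. An induction then yields $\E[S^p]\le p!\,e^{pW}$, where $W=\sum_{k<n}(f(k)+f(k)^p)/k$.
\item[(III)] Comparison with a Beta integral gives $W\le\pi(p+1)$. Hence $\E[R^p]\le e^{4p(p+1)}$, and we apply Markov's inequality with $p$ of order $\sqrt{\log(1/\eps)}$.
\end{enumerate}

The proof in \cite{AFKLT} passes to the limit $n\to\infty$ through nested P\'olya urns. It bounds the competitive ratio $\vp(\oo)/\min\vp$, and treats large and small subtrees separately. In the small ones, it compares a rearranged random flow with a geometric flow by means of a branching process, and it counts nodes using the Hardy--Ramanujan bound on integer partitions. None of these steps is needed here.

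Several of our ingredients are classical. The product formula in (I) is used in \cite{SZ,BDL,AFKLT}. Bounding a rank by a sum of fractional powers of likelihood ratios is a standard device in information theory; see Gallager \cite{Gallager} and Ar{\i}kan \cite{Arikan}. The count behind (II) is the one showing that a uniform permutation has on average $1/k$ cycles of length $k$. What we add is the moment bound in (II), and the observation that it implies the theorem.

\subsection{Overview of the paper}

Section~\ref{sec:setup} collects the deterministic facts used for both models. Theorem~\ref{thm:ua} is proved in Section~\ref{sec:ua}. Section~\ref{sec:reg} proves Theorem~\ref{thm:reg} and gives the example announced in Remark~\ref{rem:leaves}.

\section{Setup and general results}\label{sec:setup}

\subsection{The centrality measure and path sums}

Let $t$ be a finite tree with root $\oo$. Write $u\preceq v$ if $u$ lies on the path from $\oo$ to $v$, and $u\prec v$ if moreover $u\ne v$. Let $t_u$ be the subtree formed by $u$ and its descendants, rooted at $u$. If $u'$ is the parent of $u$, then the products defining $\vp_t(u')$ and $\vp_t(u)$ differ in a single factor, which is $|t_u|$ in the first and $|t|-|t_u|$ in the second. Therefore
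\begin{equation}\label{eq:ratio}
\frac{\vp_t(\oo)}{\vp_t(v)}=\prod_{\oo\prec u\preceq v}\frac{|t_u|}{|t|-|t_u|}.
\end{equation}

Fix integers $n,p\ge1$ and a non-decreasing function $f:\{1,\dots,n-1\}\to(0,\infty)$. For rooted trees $t$ with at most $n$ nodes, define the \emph{path sum}
\[
S(t)=\sum_{v\in t}\ \prod_{\oo\prec u\preceq v}f(|t_u|),
\]
in which the root contributes $1$. Since $f$ is non-decreasing, $S(t)$ can only increase when a leaf is added to $t$.

For each child $c$ of the root, the nodes of the \emph{branch} $t_c$ contribute $y_c=f(|t_c|)S(t_c)$ to $S(t)$. Thus $S(t)=1+\sum_c y_c$, and also $S(t)=y_c+S(t\setminus t_c)$ for each $c$. Multiply the first identity by $S(t)^{q-1}$ and expand using the second. For every integer $q\ge1$, this gives
\begin{equation}\label{eq:expand}
S(t)^q=S(t)^{q-1}+\sum_{i=1}^q\binom{q-1}{i-1}\sum_c y_c^{\,i}\,S(t\setminus t_c)^{q-i}.
\end{equation}

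\subsection{Two elementary inequalities}

Taking expectations in \eqref{eq:expand} will lead to the recursion solved by the next lemma.

\begin{lemma}\label{lem:rec}
Let $w_1,\dots,w_{n-1}\ge0$. Suppose that non-negative numbers $a_q(j)$, indexed by $0\le q\le p$ and $1\le j\le n$, satisfy $a_0(j)=1$ and, for $q\ge1$,
\begin{equation}\label{eq:rec}
q\,a_q(j)\le a_{q-1}(j)+\sum_{i=1}^q a_{q-i}(j)\sum_{k=1}^{j-1}i\,w_k\,a_i(k).
\end{equation}
Then $a_p(n)\le\exp\big(p\sum_{k<n}w_k\big)$.
\end{lemma}

\begin{proof}
Put $m_j=\prod_{k<j}(1+w_k)$. It suffices to show that $a_q(j)\le m_j^q$, which we do by induction on $j+q$. The case $q=0$ is given. For $q\ge1$, the induction hypothesis applies to every term on the right of \eqref{eq:rec}. Since $iw_k\le(1+w_k)^i-1$, the inner sum is bounded by a telescoping one:
\[
\sum_{k=1}^{j-1}i\,w_k\,m_k^i\le\sum_{k=1}^{j-1}\big(m_{k+1}^i-m_k^i\big)=m_j^i-1.
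\]
Hence $q\,a_q(j)\le m_j^{q-1}+\sum_{i=1}^q\big(m_j^q-m_j^{q-i}\big)\le q\,m_j^q$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $f(k)=(k/(n-k))^{1/(2p)}$, then $\sum_{k<n}(f(k)+f(k)^p)/k\le\pi(p+1)$.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$. For $k-1<x<k$ we have $k^{\alpha-1}(n-k)^{-\alpha}\le x^{\alpha-1}(n-1-x)^{-\alpha}$. So for $n\ge2$, Euler's Beta integral gives
\begin{equation}\label{eq:beta}
\sum_{k=1}^{n-1}\frac1k\Big(\frac{k}{n-k}\Big)^\alpha\le\int_0^{n-1}x^{\alpha-1}(n-1-x)^{-\alpha}\,\dd x=\frac{\pi}{\sin\pi\alpha},
\end{equation}
while for $n=1$ the sum is empty. Apply this with $\alpha=1/(2p)$ and with $\alpha=1/2$, and use $\sin(\pi/(2p))\ge1/p$.
\end{proof}

\section{Uniform attachment trees}\label{sec:ua}

\subsection{Moments of path sums}

Throughout this section, $(T_j)_{j\ge1}$ follows the uniform attachment model.

\begin{proposition}\label{prop:ua}
For $n$, $p$ and $f$ as in Section~\ref{sec:setup},
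\[
\E\big[S(T_n)^p\big]\le p!\,\exp\bigg(p\sum_{k<n}\frac{f(k)+f(k)^p}{k}\bigg).
\]
\end{proposition}

\begin{proof}
Fix $j\le n$ and label the nodes of $t=T_j$ in order of arrival. Then $t$ is uniform among the $(j-1)!$ \emph{increasing} trees on $\{1,\dots,j\}$, those whose labels increase away from the root. Choosing an increasing tree together with a branch of size $k$ is the same as choosing a $k$-subset of $\{2,\dots,j\}$, an increasing tree on this subset, and an increasing tree on the remaining $j-k$ labels. Since
\[
\frac1{(j-1)!}\binom{j-1}{k}(k-1)!\,(j-k-1)!=\frac1k,
\]
it follows that for $1\le i\le q\le p$,
\begin{equation}\label{eq:branch}
\E\Big[\sum_c y_c^{\,i}\,S(t\setminus t_c)^{q-i}\Big]=\sum_{k=1}^{j-1}\frac{f(k)^i}{k}\,\E\big[S(T_k)^i\big]\,\E\big[S(T_{j-k})^{q-i}\big].
\end{equation}
Set $a_q(j)=\E[S(T_j)^q]/q!$ and $w_k=(f(k)+f(k)^p)/k$. We have $f(k)^i/k\le w_k$ and $S(T_{j-k})\le S(T_j)$, so \eqref{eq:branch} is at most
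\[
i!\,(q-i)!\;a_{q-i}(j)\sum_{k=1}^{j-1}w_k\,a_i(k).
\]
Now take expectations in \eqref{eq:expand} and divide by $(q-1)!$. As $\binom{q-1}{i-1}\,i!\,(q-i)!=i\,(q-1)!$, we obtain \eqref{eq:rec}, and Lemma~\ref{lem:rec} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ua}]
Let $p\ge1$ be an integer and take $f(k)=(k/(n-k))^{1/(2p)}$. By \eqref{eq:ratio}, each node $v$ with $\vp_{T_n}(v)\le\vp_{T_n}(\oo)$ contributes at least $1$ to $S(T_n)$, so $R\le S(T_n)$. Proposition~\ref{prop:ua}, Lemma~\ref{lem:sum} and the bound $p!\le e^{p(p-1)/2}$ give
\[
\E[R^p]\le p!\,e^{\pi p(p+1)}\le e^{4p(p+1)}.
\]
Choose $p=\big\lceil\frac12\sqrt{\log(1/\eps)}\,\big\rceil$, so that $K\ge e^{8p+4}$. By Markov's inequality,
\[
\prob(\oo\notin\cA_K(T_n))\le\prob(R>K)\le e^{4p(p+1)-p(8p+4)}=e^{-4p^2}\le\eps.\qedhere
\]
\end{proof}

\begin{remark}
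The constant $4$ in Theorem~\ref{thm:ua} can be lowered to $2+o(1)$ as $\eps\to0$. For $p\ge2$, replace the exponent $1/(2p)$ by $\theta=(1-p^{-1/2})/p$. By \eqref{eq:beta}, the sum in Proposition~\ref{prop:ua} is then at most $\pi/\sin(\pi\theta)+\pi/\sin(\pi p\theta)=(1+o(1))p$. Thus $\E[R^p]\le e^{(1+o(1))p^2}$ uniformly in $n$, and we apply Markov's inequality with $p=\lceil\sqrt{\log(1/\eps)}\,\rceil$.
\end{remark}

\section{Regular trees}\label{sec:reg}

Only the identity \eqref{eq:branch} is specific to uniform attachment. In this section we replace it by an inequality.

\subsection{Presentation of the model}

Fix $d\ge3$. For $r\ge1$, grow trees $(D_j^r)_{j\ge1}$ as follows. The tree $D_1^r$ is a root with $r$ empty \emph{slots}. At each step, a uniformly random empty slot is filled by a new node, which has $d-1$ empty slots of its own. The non-leaf nodes of $T_n\sim\UA_d(n)$ form a copy of $D_n^d$, with the leaves of $T_n$ as its empty slots.

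\begin{lemma}\label{lem:slot}
Let $r\in\{d-1,d\}$ and $j\ge1$. Let $B$ be the branch of $D_j^r$, possibly empty, that occupies a fixed slot of the root, and put $J=|B|$ and $B'=D_j^r\setminus B$.
\begin{enumerate}
\item[(a)] Given $J=k$, the trees $B$ and $B'$ are independent, $B'$ has the law of $D_{j-k}^{r-1}$, and if $k\ge1$ then $B$ has the law of $D_k^{d-1}$.
\item[(b)] For $1\le k<j$, we have $r\,\prob(J=k)\le6/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour black the fixed slot and all slots descending from it, and colour the other slots white. The colours of the successively filled slots are the draws of a P\'olya urn that starts with $1$ black and $r-1$ white balls, and gains $d-2$ balls of the drawn colour at each step. Given the sequence of colours, each step fills a uniform empty slot of the prescribed colour. This proves (a).

Put $\beta=1/(d-2)\le1$ and $\gamma=(r-1)\beta\in[1,2]$. By the classical description of P\'olya's urn \cite{JK}, the number $J$ of black draws is a mixture of $\mathrm{Binomial}(j-1,x)$ laws, where $x$ has the $\mathrm{Beta}(\beta,\gamma)$ density $x^{\beta-1}(1-x)^{\gamma-1}/\mathrm B(\beta,\gamma)$. Since $\mathrm B(\beta,\gamma)\ge\mathrm B(\beta,2)=1/(\beta(\beta+1))$, this density is at most $2\beta/x$. Hence
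\[
\prob(J=k)\le2\beta\binom{j-1}{k}\int_0^1x^{k-1}(1-x)^{j-1-k}\,\dd x=\frac{2\beta}{k},
\]
and (b) follows because $r\beta\le d/(d-2)\le3$.
\end{proof}

\begin{proposition}\label{prop:reg}
For $n$, $p$ and $f$ as in Section~\ref{sec:setup},
\[
\E\big[S(D_n^d)^p\big]\le p!\,\exp\bigg(6p\sum_{k<n}\frac{f(k)+f(k)^p}{k}\bigg).
\]
\end{proposition}

\begin{proof}
Set $a_q(j)=\max_{r\in\{d-1,d\}}\E[S(D_j^r)^q]/q!$ and $w_k=6(f(k)+f(k)^p)/k$. Fix $r\in\{d-1,d\}$, $j\le n$ and $1\le i\le q\le p$. In the notation of Lemma~\ref{lem:slot}, let $Y=f(J)S(B)$, with $Y=0$ if $J=0$, and let $Z=S(B')$.

By Lemma~\ref{lem:slot}(a), $Y$ and $Z$ are independent given $J$. Since $f$ is non-decreasing and $S$ increases as a tree grows, $\E[Y^i\mid J=k]$ is non-decreasing in $k$ and $\E[Z^{q-i}\mid J=k]$ is non-increasing in $k$. By Chebyshev's association inequality, a non-decreasing and a non-increasing function of $J$ have non-positive covariance, so $\E[Y^iZ^{q-i}]\le\E[Y^i]\,\E[Z^{q-i}]$.

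The $r$ slots of the root play symmetric roles, and $Z\le S(D_j^r)$. For $t=D_j^r$, Lemma~\ref{lem:slot} therefore yields
\[
\E\Big[\sum_c y_c^{\,i}\,S(t\setminus t_c)^{q-i}\Big]\le r\,\E[Y^i]\,\E[Z^{q-i}]\le i!\,(q-i)!\;a_{q-i}(j)\sum_{k=1}^{j-1}w_k\,a_i(k).
\]
Take expectations in \eqref{eq:expand}, divide by $(q-1)!$ and maximize over $r$. This gives \eqref{eq:rec}, and Lemma~\ref{lem:rec} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

Let $T_n\sim\UA_d(n)$, write $\vp=\vp_{T_n}$, and identify the non-leaf nodes of $T_n$ with $D_n^d$. Suppose that the subtree of $D_n^d$ at a node $u\ne\oo$ has size $k$. Then the subtree of $T_n$ at $u$ has size $(d-1)k+1$, and as $|T_n|=(d-1)n+2$, the factor of $u$ in \eqref{eq:ratio} is
\begin{equation}\label{eq:factor}
\frac{(d-1)k+1}{(d-1)(n-k)+1}\le\frac{2k}{n-k}.
\end{equation}
Take $f(k)=(2k/(n-k))^{1/(2p)}$, and let $\Sigma_p=\sum_{v\in D_n^d}(\vp(\oo)/\vp(v))^{1/(2p)}$. By \eqref{eq:factor}, $\Sigma_p\le S(D_n^d)$. The extra factor $2$ multiplies the sum in Lemma~\ref{lem:sum} by at most $\sqrt2$, so Proposition~\ref{prop:reg} gives
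\begin{equation}\label{eq:regmoment}
\E[\Sigma_p^{\,p}]\le p!\,e^{6\sqrt2\,\pi p(p+1)}\le e^{28p(p+1)}.
\end{equation}

Let $R^\circ$ count the non-leaf nodes $v$ with $\vp(v)\le\vp(\oo)$, so that $R^\circ\le\Sigma_p$. With $p=\lceil\sqrt{\log(1/\eps)/28}\,\rceil$ we have $K\ge e^{28(2p+1)}$, and Markov's inequality gives $\prob(R^\circ>K)\le e^{-28p^2}\le\eps$. This proves (i).

If a leaf $\ell$ has parent $v$, then $\vp(\ell)=(|T_n|-1)\vp(v)\ge n\vp(v)$ by \eqref{eq:ratio}. So whenever $\ell$ is counted by $R$, its parent is counted by $R^\circ$. Hence $R\le(d+1)R^\circ$, which proves (ii). Moreover, if some leaf is counted by $R$, then $\Sigma_1\ge\sqrt n$. By \eqref{eq:regmoment} and Markov's inequality, $\prob(R\ne R^\circ)\le e^{56}n^{-1/2}$, which proves (iii).\qed

\subsection{The dependence on \texorpdfstring{$d$}{d}}\label{sec:dependence}

We show that no choice of $K=C\exp(c\sqrt{\log(1/\eps)})$, with $C$ and $c$ independent of $d$, ensures that $\prob(\oo\notin\cA_K(T_n))\le\eps$ for all $d$, $n$ and $\eps$.

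Let $d$ be large, $m=\lceil2\log_2d\rceil$ and $n=3m$. Consider the event that the non-leaf nodes of $T_n\sim\UA_d(n)$ form a path $\oo=u_1,u_2,\dots,u_n$. Its probability is
\[
\prod_{i=2}^{n-1}\frac{d-1}{(d-2)i+2}\ge\frac1{(n-1)!}.
\]
On this event, the left side of \eqref{eq:factor} is at least $2$ for each of $u_2,\dots,u_m$, since these nodes have $k>2m$. Thus $\vp(\oo)\ge2^{m-1}\vp(u_m)$. Each of the $d-2$ leaves $\ell$ adjacent to $u_m$ satisfies
\[
\vp(\ell)=((d-1)n+1)\,\vp(u_m)\le3md\,\vp(u_m)<\vp(\oo),
\]
because $2^{m-1}\ge d^2/2>3md$ for large $d$. So for $\eps=1/n!$, the error of $\cA_K$ exceeds $\eps$ whenever $K\le d-2$. On the other hand, $\log(1/\eps)=O(\log d\,\log\log d)$, so $C\exp(c\sqrt{\log(1/\eps)})=d^{o(1)}$, which is less than $d-2$ for large $d$.

\end{document}
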